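\documentclass[10pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{higman}{Higman's lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\minisec}[1]{\medskip\noindent\textbf{#1.}}

\tikzset{point/.style={circle, draw, fill=black, inner sep=0pt, minimum width=4pt}}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\title{\scshape A Short Proof That Well-Quasi-Ordered Permutation Classes Have Uncountably Many Enumerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

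\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brignall and Vatter that well-quasi-ordered permutation classes have uncountably many enumeration sequences. We keep their pin sequences but encode different binary words, chosen so that no structure theory is needed to tell the resulting classes apart. The only outside result used in the proof is Higman's lemma. After one constant in the construction is increased, the classes also have pairwise distinct growth rates.
\end{abstract}

\section{Introduction}

Well-quasi-order was once expected to force a permutation class to have a tame enumeration. Brignall and Vatter~\cite{BV} showed that it does not, and the purpose of this paper is to prove their theorem more simply. We state it now and explain the terms afterwards.

\begin{theorem}[Brignall and Vatter~{\cite[Theorem~1.1]{BV}}]
\label{thm-main}
There is a family of $2^{\aleph_0}$ well-quasi-ordered permutation classes in which no two classes have the same enumeration.
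\end{theorem}

Consider finite sets of points in the plane in which no two points share a horizontal or vertical line. Two such sets are \emph{order isomorphic} if some bijection between them preserves the relations ``left of'' and ``below''. Each such set is order isomorphic to the plot $\{(i,\pi(i))\}$ of exactly one permutation $\pi$, called its \emph{pattern}. The permutation $\pi$ \emph{contains} $\sigma$ if $\sigma$ is the pattern of a subset of the plot of $\pi$. A \emph{permutation class} is a set $\C$ of permutations that is closed downward under containment. Its \emph{enumeration} is the sequence $(|\C_n|)$, where $\C_n$ consists of its members of length $n$.

A poset is \emph{well-quasi-ordered} (\emph{wqo}) if every infinite sequence $x_1,x_2,\dots$ in it has $x_i\le x_j$ for some $i<j$. For a permutation class, this is equivalent to having no infinite antichain. Vatter~\cite[Conjecture~12.3.4]{Vatter} conjectured that every wqo class has an algebraic generating function. Only countably many integer sequences have algebraic, or even D-finite, generating functions, so Theorem~\ref{thm-main} refutes this.

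The ideas behind the theorem go back to Pouzet~\cite{Pouzet}, who built uncountably many factor-closed languages that are wqo under the factor order. Oudrar, Pouzet, and Zaguia~\cite{OPZ} used uniformly recurrent words to obtain uncountably many wqo classes of permutation graphs and of permutations. Brignall and Vatter converted Pouzet's languages into permutation classes by means of the pin sequences of Brignall, Huczynska, and Vatter~\cite{BHV}. They separated the enumerations by showing that, of any two of their classes, one is properly contained in the other up to some length. Classes defined by pin sequences have since been studied in general by Jarvis~\cite{Jarvis} and by Brignall and Jarvis~\cite{BJ}.

From~\cite{BV} we retain the pin sequences, the use of Higman's lemma, and the plan of finding a proper inclusion. Most of the work in that paper goes into the inclusion, because two languages are compared at the very first length where they differ. This leaves no letters to spare. One must locate every occurrence of Pouzet's words, and then determine exactly which pin sequences are indecomposable and which of them give equal permutations~\cite[Sections~2, 5, and~6]{BV}.

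We instead choose words whose sets of factors \emph{remain nested well beyond a length at which they differ} (Proposition~\ref{prop-nested}). We can then afford to lose two letters in recovering a word from a permutation, and with that allowance the recovery is a direct inspection of coordinates (Lemma~\ref{lem-recover}). The classifications just mentioned, and their tables of cases, are no longer needed.

Section~\ref{sec-words} defines the words and Section~\ref{sec-pins} turns them into permutation classes. The classes are shown to be wqo in Section~\ref{sec-wqo} and to have different enumerations in Section~\ref{sec-enum}, which finishes the proof. Section~\ref{sec-concluding} contains a strengthening to growth rates.

\section{Uniformly Recurrent Words}
\label{sec-words}

Our binary alphabet is $\{+,-\}$, whose letters we identify with the numbers $\pm1$. The $i$th letter of a word $w$ is $w(i)$, and a \emph{factor} of $w$ is a finite block of consecutive letters. An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors. In such a word, every factor occurs infinitely often.

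The following recursion is a variant of Pouzet's, as presented in~\cite[Section~2]{BV}. Given a subset $S$ of $\N=\{0,1,2,\dots\}$, let $\alpha_0={+}$ and $\beta_0={-}$, and define
\[
	\alpha_{k+1}=\alpha_k\beta_k\gamma_k
	\qquad\text{and}\qquad
	\beta_{k+1}=\beta_k\alpha_k\gamma_k.
\]
Here $\gamma_k$ is empty if $k\notin S$. If $k\in S$, then $\gamma_k$ is the concatenation, in lexicographic order, of all $64$ words in $\{\alpha_k,\beta_k\}^6$.

By induction, $\alpha_k$ and $\beta_k$ have equal lengths and different first letters, and they depend only on $S\cap\{0,\dots,k-1\}$. Each $\alpha_k$ is a proper prefix of the next, so these words are the prefixes of a single infinite word $w^S$. For every $k$, the word $w^S$ is a concatenation of copies of $\alpha_k$ and $\beta_k$. When $S$ is empty, it is the Prouhet--Thue--Morse word.

\begin{proposition}
\label{prop-recurrent}
For every $S\subseteq\N$, the word $w^S$ is uniformly recurrent.
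\end{proposition}

\begin{proof}
A given factor lies in some $\alpha_k$, and hence in both $\alpha_{k+1}$ and $\beta_{k+1}$. Every factor of length at least $2|\alpha_{k+1}|$ contains one of these two words.
\end{proof}

\begin{proposition}
\label{prop-nested}
Let $S$ and $T$ be distinct subsets of $\N$, named so that the least element $k$ of their symmetric difference lies in $T$. Let $\alpha=\alpha_k$, which is the same for both sets, and let $\ell=|\alpha|$. Then
\begin{enumerate}
\item[(i)] every factor of $w^S$ of length at most $5\ell+1$ is a factor of $w^T$, and
\item[(ii)] $\alpha^5$ is a factor of $w^T$, but $\alpha^3$ is not a factor of $w^S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\beta=\beta_k$. Since $k\in T$, every word in $\{\alpha,\beta\}^6$ is a factor of $w^T$. One of these words contains $\alpha^5$, and each factor of $w^S$ of length at most $5\ell+1$ also lies in one of them.

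Since $k\notin S$, the word $w^S$ is a concatenation of pieces $\alpha\beta$ and $\beta\alpha$. In any factor of length $3\ell$, some piece begins at one of the first $2\ell$ positions, and the letter there differs from the letter $\ell$ places later. So that factor is not $\alpha^3$.
\end{proof}

\section{Pin Sequences and the Construction}
\label{sec-pins}

Let $w$ be a finite or infinite binary word. Its $i$th letter gives two points, called \emph{pins}:
\[
	a_i=\bigl(2i-2,\ 2i\,w(i)\bigr)
	\qquad\text{and}\qquad
	b_i=\bigl(2i+1,\ (2i-1)\,w(i)\bigr).
\]
We list the pins in the order $a_1,b_1,a_2,b_2,\dots$ and write $p_k$ for the $k$th of them. This is the rightward-yearning pin sequence of~\cite[Section~3]{BV}, placed in explicit coordinates; see Figure~\ref{fig-pins}. In this list,
\begin{equation}
\label{eq-coords}
\begin{array}{ll}
	\text{the $x$-coordinates are}&0,3,2,5,4,7,6,9,\dots,\\[2pt]
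	\text{the distances from the $x$-axis are}&2,1,4,3,6,5,8,7,\dots.
\end{array}
\end{equation}
In particular, no two pins share a horizontal or vertical line.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.45, yscale=0.24]
	\draw[gray,dashed] (-1,0)--(10,0);
	\draw (0,-0.6)--(0,2) (-0.4,1)--(3,1) (2,1.6)--(2,-4) (1.6,-3)--(5,-3)
		(4,-2.4)--(4,-6) (3.6,-5)--(7,-5) (6,-5.6)--(6,8) (5.6,7)--(9,7);
	\node[point,label=above:{$a_1$}] at (0,2) {};
	\node[point,label=right:{$b_1$}] at (3,1) {};
	\node[point,label=below:{$a_2$}] at (2,-4) {};
	\node[point,label=above:{$b_2$}] at (5,-3) {};
	\node[point,label=below:{$a_3$}] at (4,-6) {};
	\node[point,label=right:{$b_3$}] at (7,-5) {};
	\node[point,label=above:{$a_4$}] at (6,8) {};
	\node[point,label=right:{$b_4$}] at (9,7) {};
\end{tikzpicture}
\caption{The pins of the word ${+}{-}{-}{+}$. Their pattern is $63514827$.}
\label{fig-pins}
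\end{figure}

For a finite word $u$, let $\psi_u$ be the pattern of its $2|u|$ pins. For an infinite word $w$, let
\[
	\C(w)=\{\text{patterns of finite sets of pins of $w$}\}.
\]
This is a permutation class. We prove Theorem~\ref{thm-main} with the classes $\C(w^S)$, for $S\subseteq\N$.

Give $a_i$ the \emph{label} $(a,w(i))$ and $b_i$ the label $(b,w(i))$, and call $w(i)$ the \emph{sign} of both pins. Let $\rho(w)$ be the word, over four letters, spelled by the labels of $p_1,p_2,\dots$. A finite set of pins splits into \emph{runs}, its maximal subsets of the form $\{p_j,p_{j+1},\dots,p_k\}$. Each run spells a factor of $\rho(w)$, and the list of these factors, in order, is the \emph{code} of the set.

\begin{proposition}
\label{prop-code}
Two finite sets of pins with the same code have the same pattern, even if they come from different words.
\end{proposition}

\begin{proof}
If $k\ge j+2$, then by~\eqref{eq-coords} the pin $p_k$ is to the right of $p_j$ and farther from the axis, so it is above $p_j$ exactly when its sign is $+$. For consecutive pins there are two cases:
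\begin{itemize}
\item $b_i$ is to the right of $a_i$, and is above it exactly when the sign of $b_i$ is $-$;
\item $a_{i+1}$ is to the left of $b_i$, and is above it exactly when the sign of $a_{i+1}$ is $+$.
\end{itemize}
Thus the relative position of two pins depends only on the label of the later one and on whether they are consecutive. The code records this information for every pair in the set.
\end{proof}

In particular, if $u$ is a factor of the infinite word $w$, then $\psi_u\in\C(w)$.

\section{Well-Quasi-Order}
\label{sec-wqo}

The argument of this section is that of~\cite[Section~7]{BV}, applied to codes. Finite lists of elements of a poset $X$ are ordered by setting $(x_1,\dots,x_m)\le(y_1,\dots,y_n)$ if there are indices $j_1<\dots<j_m$ with $x_i\le y_{j_i}$ for every $i$.

\begin{higman}[\cite{Higman}]
If $X$ is wqo, then so is the set of finite lists of elements of $X$.
\end{higman}

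\begin{proposition}
\label{prop-wqo}
If $w$ is uniformly recurrent, then $\C(w)$ is wqo.
\end{proposition}

\begin{proof}
The word $\rho(w)$ arises from $w$ by replacing each letter with a fixed word of length two, so it is uniformly recurrent too. Each of its factors therefore occurs in all but finitely many of the others, and so these factors are wqo under the relation ``is a factor of''.

Take an infinite sequence in $\C(w)$, and represent each term by a set of pins. By Higman's lemma, some set $A$ in the sequence and some later set $B$ have codes with $(x_1,\dots,x_m)\le(y_1,\dots,y_n)$. Say that $x_i$ is a factor of $y_{j_i}$, where $j_1<\dots<j_m$. For each $i$, select consecutive pins spelling $x_i$ from the $j_i$th run of $B$. Pins in different runs of $B$ are never consecutive, so the selected subset of $B$ has the same code as $A$. By Proposition~\ref{prop-code}, the pattern of $B$ contains the pattern of $A$.
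\end{proof}

\section{Distinct Enumerations}
\label{sec-enum}

We now carry the two parts of Proposition~\ref{prop-nested} over to permutations, one at a time.

\begin{proposition}
\label{prop-inclusion}
Let $v$ and $w$ be infinite binary words, with $w$ uniformly recurrent. If every factor of $v$ of length at most $n+1$ is a factor of $w$, then every set of at most $2n$ pins of $v$ has the same code as some set of pins of $w$. In particular, $\C_{2n}(v)\subseteq\C_{2n}(w)$.
\end{proposition}

\begin{proof}
Each run of such a set involves at most $n+1$ consecutive letters of $v$, so the word it spells occurs infinitely often in $\rho(w)$. Choose occurrences of these words one after another, leaving a gap each time. The corresponding pins of $w$ have the required code. The last assertion follows from Proposition~\ref{prop-code}.
\end{proof}

The next lemma takes the place of the study of indecomposable permutations in~\cite{BV}. The corresponding question for graphs, of how embeddings reflect factors, is treated in~\cite{OPZ}.

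\begin{lemma}
\label{lem-recover}
Let $u$ be a binary word of length $n\ge3$ and $w$ an infinite binary word. If $\psi_u\in\C(w)$, then $u(3)\cdots u(n)$ is a factor of $w$.
\end{lemma}

\begin{proof}
Write $a_i,b_i$ for the pins of $u$ and $a'_j,b'_j$ for those of $w$. Fix an order isomorphism from the pins of $u$ to a set of pins of $w$.

For $2\le i\le n$, the pin $b_i$ lies between $a_1$ and $a_i$ in height, because $2<2i-1<2i$, and it lies to the right of both. No pin $a'_j$ lies between two pins on its left in height, because all pins on its left are closer to the axis. So $b_i$ is sent to a pin of the form $b'_{f(i)}$. As the left-to-right order is preserved, $f(2)<f(3)<\dots<f(n)$.

Now let $3\le i\le n$ and $j=f(i-1)$. Both $a_1$ and $a_i$ are to the left of $b_{i-1}$. Hence $b'_{f(i)}$ lies, in height, between two pins that are to the left of $b'_j$. Every pin to the left of $b'_j$ is within distance $2j+2$ of the axis, so $2f(i)-1<2j+2$. Since $f(i)>j$, this forces $f(i)=j+1$. Finally,
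\[
	u(i)={+}
	\iff \text{$b_i$ is above $b_{i-1}$}
	\iff \text{$b'_{j+1}$ is above $b'_{j}$}
	\iff w(f(i))={+}.
\]
Thus $u(3)\cdots u(n)$ occurs in $w$ at the consecutive positions $f(3),\dots,f(n)$.
\end{proof}

\begin{theorem}
\label{thm-distinct}
With $S$, $T$, and $\ell$ as in Proposition~\ref{prop-nested}, we have $\C_{10\ell}(w^S)\subsetneq\C_{10\ell}(w^T)$.
\end{theorem}

\begin{proof}
The inclusion follows from Propositions~\ref{prop-recurrent}, \ref{prop-nested}(i), and~\ref{prop-inclusion}, with $n=5\ell$. By Proposition~\ref{prop-nested}(ii), the permutation $\psi_{\alpha^5}$, which has length $10\ell$, lies in $\C(w^T)$. If it lay in $\C(w^S)$, then by Lemma~\ref{lem-recover} the word $\alpha^5$ without its first two letters would be a factor of $w^S$. That word contains $\alpha^3$, contradicting Proposition~\ref{prop-nested}(ii).
\end{proof}

There are $2^{\aleph_0}$ subsets $S$ of $\N$. The classes $\C(w^S)$ are wqo by Propositions~\ref{prop-recurrent} and~\ref{prop-wqo}, and no two have the same enumeration by Theorem~\ref{thm-distinct}. This proves Theorem~\ref{thm-main}.

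\section{Concluding Remarks}
\label{sec-concluding}

\noindent\textbf{Growth rates.}
The \emph{growth rate} of a class $\C$ is $\gr(\C)=\lim\sqrt[n]{|\C_n|}$, when this limit exists. Brignall and Vatter~\cite[Section~9]{BV} showed that their classes have growth rates and left open whether these vary within the family. For our family, the analogous question can be answered by widening the margin in Proposition~\ref{prop-nested}.

The proof uses the operation $\boxplus$ of~\cite{BV}, which we have so far avoided. Reading a growth rate from the $\boxplus$-indecomposable permutations is the method of~\cite{Jarvis,BJ}; what we add is the comparison in the last paragraph.

\begin{proposition}
\label{prop-growth}
Replace $\{\alpha_k,\beta_k\}^6$ by $\{\alpha_k,\beta_k\}^{15}$ in the definition of $w^S$. Then the classes $\C(w^S)$ are wqo and have pairwise distinct growth rates. In particular, some wqo permutation classes have transcendental growth rates.
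\end{proposition}

\begin{proof}
All the earlier proofs remain valid, and Proposition~\ref{prop-nested}(i) now holds with $14\ell+1$ in place of $5\ell+1$.

For nonempty permutations $\sigma$ and $\tau$, form $\sigma\boxplus\tau$ by replacing the leftmost point in the plot of $\tau$ with a small copy of the plot of $\sigma$. This operation is associative, with identity $1$. A permutation other than $1$ is \emph{indecomposable} if it is not the product of two shorter ones. The ways to write $\pi=\sigma\boxplus\tau$ correspond to the nonempty prefixes of $\pi$ whose values form an interval. Cutting at all of these prefixes gives the unique expression of $\pi$ as a product of indecomposables.

The \emph{rooted pattern} of a set $A$ of pins is the pattern of $A\cup\{(-1,0)\}$. It is determined by the code of $A$, because the extra point is to the left of all pins and is below exactly those of sign $+$. Let $\R^S_n$ be the set of rooted patterns of sets of $n$ pins of $w^S$, and let $\R^S=\bigcup_n\R^S_n$. Deleting the first entry shows that
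\begin{equation}
\label{eq-rooted}
	|\C_n(w^S)|\le|\R^S_n|\le(n+1)\,|\C_n(w^S)|.
\end{equation}
By~\eqref{eq-coords}, concatenating two codes corresponds to applying $\boxplus$ to their rooted patterns. Every factor of $\rho(w^S)$ occurs infinitely often, so $\sigma,\tau\in\R^S$ implies $\sigma\boxplus\tau\in\R^S$. The converse holds too, since $\sigma$ and $\tau$ both have occurrences in $\sigma\boxplus\tau$ that use its first entry. If $g_n$ is the number of indecomposables in $\R^S_n$ and $G_S(t)=\sum_{n\ge1}g_nt^n$, it follows that
\[
	\sum_{n\ge0}|\R^S_n|\,t^n=\frac{1}{1-G_S(t)}.
\]

An indecomposable must come from a single run. A run of $n$ pins starts with one of two types of pin and involves at most $n/2+1$ letters, so $g_n\le4\cdot2^{n/2}$. Hence $g_nt^n\le4t^{n/2}$ for $0\le t\le1/2$. Also $g_1=2$. So $G_S$ is continuous and strictly increasing on $[0,1/2]$, and takes the value $1$ at a unique point $r_S\in(0,1/2]$. This point is the radius of convergence of the series above. The sequence $(|\R^S_n|)$ is supermultiplicative, so its $n$th roots converge by Fekete's lemma, and~\eqref{eq-rooted} gives $\gr(\C(w^S))=1/r_S$.

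Now take $S$, $T$, and $\ell$ as in Proposition~\ref{prop-nested}. By Proposition~\ref{prop-inclusion}, we have $\R^S_n\subseteq\R^T_n$ for all $n\le28\ell$. By Theorem~\ref{thm-distinct}, some member of $\R^T_{10\ell}$ is not in $\R^S$, and so one of its indecomposable components lies in $\R^T\setminus\R^S$. Therefore, for $0<t\le1/2$,
\[
	G_T(t)-G_S(t)
	\ \ge\ t^{10\ell}-4\sum_{n>28\ell}t^{n/2}
	\ \ge\ t^{10\ell}-10\,t^{14\ell}
	\ >\ 0,
\]
where the last step uses $t^{4\ell}\le1/16$. Thus $r_T<r_S$, and the two growth rates differ.
\end{proof}

\minisec{Finitely based classes}
Only countably many classes are defined by finitely many forbidden patterns. Our argument, like the original, rests on cardinality, so it does not bear on the question in~\cite{BV} of whether all such wqo classes have algebraic generating functions.

\end{document}
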